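\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\spf}{\operatorname{spf}}
\newcommand{\ii}{\operatorname{int}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathbb{C}^\infty}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Common subbundles and a Vandermonde Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strickland showed that Fitting ideals of intersections of divisors on
a formal group obstruct the embedding of two complex vector bundles in
a third with large intersection. He also showed that these
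obstructions give a presentation of the generalised cohomology of the
universal example. We give short proofs of both theorems, for every
even periodic cohomology theory. They rest on a single polynomial. Up
to a unit it is the Euler class of a bundle with an evident nowhere
zero section, and its coefficients generate the Fitting ideal.
\end{abstract}

\maketitle

\section{Introduction}

Consider Hermitian vector bundles $V_0$ and $V_1$, of ranks $d_0$ and
$d_1$, on a space $X$, and ask how far they can be made to overlap
inside a third bundle. Following Strickland~\cite{St}, let
$\ii(V_0,V_1)$ be the greatest $r$ for which they admit isometric
embeddings in a common bundle, with images meeting in dimension at
least $r$ in every fibre. An even periodic cohomology theory $E$
attaches to $V_i$ its Chern polynomial $f_i\in E^0(X)[t]$, which is
the equation of a divisor $D(V_i)$ on the formal group of $E$. These
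divisors have an intersection index of their own. It is at least $r$
precisely when the minors of size $d_1-r+1$ vanish in the matrix of
multiplication by $f_0$ on $E^0(X)[t]/f_1$.

The first main theorem of~\cite{St}, numbered 5.1 there, is the
inequality
\begin{equation}\label{eq-one}
 \ii(V_0,V_1)\leq\ii(D(V_0),D(V_1)).
\end{equation}
The second, Theorem~8.9 together with Proposition~8.8, says that there
are no further relations in the universal case. Let $I_r(d_0,d_1)$ be
the space of maps of rank at least $r$ between the fibres of the
universal bundles. Let $I'_r(d_0,d_1)$ be the space of pairs of
subspaces of $\Ci$, of dimensions $d_0$ and $d_1$, that meet in
dimension at least $r$. Then
\begin{equation}\label{eq-two}
 \spf E^0I'_r(d_0,d_1)\cong\spf E^0I_r(d_0,d_1)\cong\Int_r(d_0,d_1),
\end{equation}
where the last term is the formal scheme of pairs of divisors of
degrees $d_0$ and $d_1$ with intersection index at least $r$.

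We will derive both statements from the polynomial
\[ \Theta_k=\prod_{1\leq i<j\leq k}(x_j-x_i)\;\prod_{i=1}^kf_0(x_i),
   \qquad k=d_1-r+1. \]
Modulo the $f_1(x_i)$, its coefficients generate the ideal of minors.
Topologically, it is the obstruction to avoiding $k$ mutually
orthogonal lines in the kernel of a map $V_1\to V_0$. A map of rank at
least $r$ has no room for such lines, and this proves~\eqref{eq-one}.
When $f_0$ and $f_1$ have a common factor of degree $r-1$, a resultant
splits off from $\Theta_k$. Up to a unit this is the Euler class of
the normal bundle to the maps of rank $r-1$, and~\eqref{eq-two}
follows by induction on $r$.

In~\cite{St}, the proof of~\eqref{eq-one} goes through the Hopf
algebra of a bundle of unitary groups, Miller's stable splitting, and
a filtered approximation to the diagonal. The proof of~\eqref{eq-two}
then needs an explicit basis for the algebraic universal ring, a
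comparison of Poincar\'e series in ordinary cohomology, and a passage
to general $E$ through complex cobordism. We neither use nor reprove
those auxiliary results. For Chow groups and ordinary homology there
is closely related work of Pragacz~\cite{Pr} and of Pragacz and
Ratajski~\cite{PR}, surveyed in~\cite[Section~1]{Pr2}, on polynomials
supported on degeneracy loci. It uses factorisation formulae for
supersymmetric Schur functions and push-forward formulae for Grassmann
bundles, together with a desingularisation or an induction on the
rank. Our argument needs no Schur calculus or desingularisation, and
it treats all $E$ at once.

Several ingredients are borrowed. Splitting Gysin sequences by means
of Euler classes is due to Atiyah and Bott~\cite{AB}, and Feh\'er and
Rim\'anyi~\cite{FR} apply this circle of ideas to degeneracy loci. Our
induction is an instance of Kirwan's completeness
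criterion~\cite{Ki}, \cite[Section~3]{EK}, which we prove in the form
needed. Imposing orthogonality through a Vandermonde class is familiar
from theorems of Borsuk--Ulam type; see Blagojevi\'c and
Karasev~\cite{BK}. The action of symmetric polynomials on exterior
powers, which lies behind Lemmas~\ref{lem-theta}
and~\ref{lem-vandermonde}, appears in~\cite[Section~9]{St} and in work
of Laksov and Thorup~\cite{LT}. Proposition~\ref{prop-factor} takes
the place of the factorisation formula in Pragacz's argument. What we
have not found elsewhere is the use of $\Theta_k$ both to produce the
relations and to show that they are complete.

Section~\ref{sec-notation} lists the standard facts that we assume. In
Section~\ref{sec-divisors} we express the intersection index of
divisors in terms of $\Theta_k$, and in Section~\ref{sec-bundles} we
prove~\eqref{eq-one}. Section~\ref{sec-algebraic} contains the
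calculation with a common factor, and Section~\ref{sec-topological}
deduces~\eqref{eq-two}.

\section{Notation and conventions}\label{sec-notation}

\subsection{Polynomials}

Rings are commutative. Let $g$ be a monic polynomial of degree $k$
over a ring $A$, and let $s\in A[x_1,\ldots,x_k]$ be symmetric. We
write $s\langle g\rangle\in A$ for the value of $s$ at the roots of
$g$. Thus $s\mapsto s\langle g\rangle$ is the $A$-algebra map that
sends the coefficients of $\prod_i(t-x_i)$ to those of $g(t)$. The
resultant $\Res(g,f)$ is the value obtained from $s=\prod_if(x_i)$.
We also put
\[ \Delta=\det(x_i^{j-1})_{1\leq i,j\leq k}=\prod_{i<j}(x_j-x_i). \]

\subsection{Cohomology}

Bundles are complex and Hermitian, and spaces are replaced by CW
approximations where necessary. We fix a homotopy commutative ring
spectrum $E$ with $\pi_1E=0$ and with a unit in $\pi_2E$. We also fix
a complex orientation in degree zero, and write $E^0$ for $\pi_0E$.
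The ring $E^0X$ is topologised by the kernels of restriction to finite
complexes, and $X_E=\spf(E^0X)$. We use the following facts, for which
see~\cite[Part~II]{Ad} and~\cite{St2}.

\begin{itemize}
\item[(a)] A bundle $V$ over $X$ has a Thom isomorphism and an Euler
 class $e(V)\in E^0X$. The Euler class is natural and multiplicative,
 and it vanishes if $V$ has a nowhere zero section.
\item[(b)] There is a natural monic polynomial $f_V\in E^0(X)[t]$ of
 degree $\dim V$, with $f_{V\oplus W}=f_Vf_W$, and with $f_L=t-e(L)$
 for a line bundle $L$. The projective bundle has
 $E^0PV=E^0(X)[x]/f_V(x)$, where $x$ is the Euler class of the
 tautological line bundle. The divisor $D(V)$ is $(PV)_E$.
\item[(c)] If $Y$ is a finite product of spaces $BU(n)$, then
 $E^1Y=0$, and $E^0Y$ is the power series ring over $E^0$ on the
 non-leading coefficients of the Chern polynomials of the universal
 bundles. Restriction to the maximal torus identifies $E^0Y$ with the
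 ring of series in the roots that are symmetric in the roots of each
 polynomial.
\end{itemize}

In~(c) we give each root \emph{weight} one and $E^0$ weight zero. The
ideals $F_n$, consisting of series all of whose terms have weight at
least $n$, define the topology on $E^0Y$.

\begin{lemma}\label{lem-euler}
 The class $e(\Hom(V,W))$ is a unit multiple of $\Res(f_V,f_W)$.
\end{lemma}
\begin{proof}
 It suffices to treat the universal case. For line bundles with Euler
 classes $y$ and $z$, the class in question is a power series that
 vanishes when $y=z$ and equals $z$ when $y=0$. It is therefore
 $(y-z)u(y,z)$ with $u(0,0)=-1$. In general, restriction to the
 maximal torus gives $\prod_{i,j}(y_i-z_j)\prod_{i,j}u(y_i,z_j)$. The
 first product is the resultant and the second is a symmetric unit.
\end{proof}

\section{Intersections of divisors}\label{sec-divisors}

Let $f_0$ and $f_1$ be monic polynomials of degrees $d_0$ and $d_1$
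over a ring $R$. Multiplication by $f_0$ on $R[t]/f_1$ has a matrix
$\mu$, given by
\[ t^af_0(t)\equiv\sum_{b=0}^{d_1-1}\mu_{ba}t^b\pmod{f_1(t)},
   \qquad 0\leq a<d_1. \]

\begin{definition}
 For $0\leq r\leq d_1$, let $J_r\subseteq R$ be the ideal generated by
 the minors of $\mu$ of size $d_1-r+1$. Thus $J_0=0$, and
 $J_r\subseteq J_{r+1}$ by Laplace expansion. If $f_i$ is the equation
 of a divisor $D_i$, then $\ii(D_0,D_1)$ is the greatest $r$ with
 $J_r=0$.
\end{definition}

This agrees with the definition in~\cite{St}. Indeed, the cokernel of
$\mu$ is the coordinate ring $R[t]/(f_0,f_1)$ of $D_0\cap D_1$, and
$J_r$ is its Fitting ideal of index $r-1$. Fitting ideals do not
depend on the presentation~\cite[Chapter~3]{No}, so the minors of the
Sylvester matrix of size $d_0+d_1-r+1$ generate the same ideal.

Next, consider the ring
\[ R^{(k)}=R[x_1,\ldots,x_k]/(f_1(x_1),\ldots,f_1(x_k)). \]
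It is free over $R$ on the monomials whose exponents are all less than
$d_1$. By the \emph{coordinates} of an element we mean its
coefficients in this basis. We regard $\Theta_k=\Delta\prod_if_0(x_i)$
as an element of $R^{(k)}$. The elements whose coordinates lie in a
given ideal of $R$ form an ideal of $R^{(k)}$. Hence the coordinates
of any multiple of $\Theta_k$ lie in the ideal generated by those of
$\Theta_k$.

\begin{lemma}\label{lem-theta}
 If $1\leq r\leq d_1$ and $k=d_1-r+1$, then $J_r$ is generated by the
 coordinates of $\Theta_k$.
\end{lemma}
\begin{proof}
 For $0\leq a_1<\cdots<a_k<d_1$, multilinearity in the rows gives
 \[ \det\bigl(x_i^{a_j}f_0(x_i)\bigr)=
    \sum_{0\leq b_1,\ldots,b_k<d_1}
     \det(\mu_{b_ia_j})\,x_1^{b_1}\cdots x_k^{b_k}
    \quad\text{in }R^{(k)}. \]
 The coordinates of these determinants therefore generate $J_r$. The
 determinant with $a_j=j-1$ is $\Theta_k$. All the others are
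 multiples of it, because $\Delta$ divides $\det(x_i^{a_j})$ in
 $\Z[x_1,\ldots,x_k]$.
\end{proof}

\section{Intersections of bundles}\label{sec-bundles}

We now take $R=E^0X$ and $f_i=f_{V_i}$, where $V_0$ and $V_1$ are
bundles of ranks $d_0$ and $d_1$ over a nonempty space $X$.

\begin{theorem}\label{thm-int}
 If there is a bundle map $\phi\colon V_0\to V_1$ of rank at least $r$
 at every point, then $J_r=0$. In particular,
 $\ii(V_0,V_1)\leq\ii(D(V_0),D(V_1))$.
\end{theorem}
\begin{proof}
 We may assume that $r\geq1$. Put $k=d_1-r+1$, and let $Y$ be the
 $k$-fold fibre power of $PV_1$ over $X$, with tautological line
 bundles $L_1,\ldots,L_k\subseteq V_1$. By~(b) we have $E^0Y=R^{(k)}$,
 with $x_i=e(L_i)$. The bundle
 \[ \bigoplus_{i<j}\Hom(L_i,L_j)\;\oplus\;\bigoplus_i\Hom(L_i,V_0) \]
 has a section whose components are the orthogonal projections
 $L_i\to L_j$ and the restrictions of the adjoint $\phi^*$ to the
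 $L_i$. At a zero of this section, the $L_i$ would be $k$ mutually
 orthogonal lines in $\ker\phi^*$. This is impossible, as
 $\dim\ker\phi^*\leq d_1-r<k$. The Euler class therefore vanishes. By
 Lemma~\ref{lem-euler} it is a unit multiple of $\Theta_k$, so $J_r=0$
 by Lemma~\ref{lem-theta}.

 For the last statement, let $j_0$ and $j_1$ be isometric embeddings
 of $V_0$ and $V_1$ in a common bundle, and take $\phi=j_1^*j_0$, as
 in~\cite[Proposition~5.3]{St}. If $j_0v=j_1w$ then $\phi v=w$. The
 rank of $\phi$ is thus at least the dimension of the intersection of
 the two images.
\end{proof}

\section{Algebraic universal examples}\label{sec-algebraic}

From now on we fix $d_0$ and $d_1$, and put $m=\min(d_0,d_1)$. We take
$R$ to be the power series ring over $E^0$ on the non-leading
coefficients of generic monic polynomials $f_0$ and $f_1$ of these
degrees. For $0\leq r\leq m$, the scheme $\Int_r(d_0,d_1)$ is by
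definition $\spf(R/J_r)$.

Let $A_r$ be the corresponding power series ring for three generic
monic polynomials $h$, $g_0$ and $g_1$, of degrees $r$, $d_0-r$ and
$d_1-r$. Its formal spectrum is the scheme $\Sub_r(d_0,d_1)$ of pairs
of divisors with a chosen common subdivisor of degree $r$. Define a
continuous, weight-preserving map of $E^0$-algebras
\[ \rho_r\colon R\to A_r,\qquad f_0\mapsto hg_0,\quad f_1\mapsto hg_1, \]
and put $\ep_r=\Res(g_1,g_0)\in A_r$.

\begin{proposition}\label{prop-factor}
 For $0\leq r<m$, the element $\ep_r$ is not a zero-divisor in $A_r$,
 and $\ep_rA_r\subseteq\rho_r(J_{r+1})$.
\end{proposition}

The proof uses the following congruence.

\begin{lemma}\label{lem-vandermonde}
 Let $g$ be monic of degree $k$ over a ring $A$, and let
 $s\in A[x_1,\ldots,x_k]$ be symmetric. Then
 \[ s\,\Delta\equiv s\langle g\rangle\,\Delta
    \pmod{g(x_1),\ldots,g(x_k)}. \]
\end{lemma}
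\begin{proof}
 Work in the quotient ring. The polynomial $g(t)-\prod_i(t-x_i)$ has
 degree less than $k$ and vanishes at each $x_i$. Its vector of
 coefficients is thus killed by the Vandermonde matrix, and hence by
 the determinant $\Delta$. So the algebra maps $s\mapsto s$ and
 $s\mapsto s\langle g\rangle$ agree, modulo the annihilator of
 $\Delta$, on the elementary symmetric polynomials. These generate all
 symmetric polynomials.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-factor}]
 The ring $A_r$ embeds in the power series ring on the roots of $h$,
 $g_0$ and $g_1$. There $\ep_r$ is a product of differences of
 distinct variables, so it is not a zero-divisor.

 For the second claim put $k=d_1-r$ and $\rho=\rho_r$. We work first
 in the polynomial subrings $R'\subset R$ and $A'\subset A_r$. Let
 $J'\subseteq R'$ be generated by the minors of $\mu$ of size $k$,
 which are the minors defining $J_{r+1}$. For a symmetric polynomial
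 $s\in R'[x_1,\ldots,x_k]$, put
 $\bar s=(\rho s)\langle g_1\rangle\in A'$. The image of the algebra
 map $s\mapsto\bar s$ contains the coefficients of $g_1$, $hg_1$ and
 $hg_0$. By division of monic polynomials it contains those of $h$,
 and then those of $g_0$. The image is therefore all of $A'$.

 Apply Lemma~\ref{lem-vandermonde} to $g_1$ and the symmetric
 polynomial $(\rho s)\prod_ig_0(x_i)$, and multiply the result by
 $\prod_ih(x_i)$. This gives
 \[ \rho(s\,\Theta_k)\equiv\ep_r\,\bar s\;\Delta\prod_ih(x_i)
    \pmod{(hg_1)(x_1),\ldots,(hg_1)(x_k)}. \]
 The right hand side has degree at most $k-1+r<d_1$ in each variable,
 so its coefficients are the images under $\rho$ of the coordinates of
 $s\,\Theta_k$. Those coordinates lie in $J'$, by
 Lemma~\ref{lem-theta}. The part of $\Delta\prod_ih(x_i)$ of highest
 total degree in the $x_i$ is $\Delta\prod_ix_i^r$, in which
 $x_1^rx_2^{r+1}\cdots x_k^{r+k-1}$ has coefficient $1$. Hence
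 $\ep_r\bar s\in\rho(J')$, and so $\ep_rA'\subseteq\rho(J')$.

 Finally, $\ep_r$ and the finitely many minors are homogeneous for the
 weight, and $\rho$ preserves weight. Given $a\in A_r$, we can
 therefore write each homogeneous part of $\ep_ra$ as the image of a
 combination of the minors with homogeneous coefficients of the
 appropriate weights. Summing these coefficients in $R$ gives an
 element of $J_{r+1}$ with image $\ep_ra$.
\end{proof}

\section{Topological universal examples}\label{sec-topological}

Put $\Gamma=U(d_0)\times U(d_1)$. Our model for $E\Gamma$ is the space
of pairs $j=(j_0,j_1)$ of isometric embeddings
$j_i\colon\C^{d_i}\to\Ci$. Then $B\Gamma$ is the space of pairs
$(V_0,V_1)$ of subspaces of $\Ci$ of dimensions $d_0$ and $d_1$, and
$E^0B\Gamma=R$. The group $\Gamma$ acts on
$M=\Hom(\C^{d_0},\C^{d_1})$, preserving the set $M_{\geq r}$ of maps
of rank at least $r$ and the set $M_r$ of maps of rank exactly $r$.

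\begin{definition}
 For $0\leq r\leq m$ we put
 \begin{align*}
  I_r &= I_r(d_0,d_1)=E\Gamma\times_\Gamma M_{\geq r},\\
  Z_r &= E\Gamma\times_\Gamma M_r,\\
  I'_r &= I'_r(d_0,d_1)=
     \{(V_0,V_1)\in B\Gamma\mid\dim(V_0\cap V_1)\geq r\}.
 \end{align*}
 A point of $I_r$ is thus a triple $(V_0,V_1,\phi)$, where
 $\phi\colon V_0\to V_1$ has rank at least $r$. We write
 $p_r\colon I_r\to B\Gamma$ for the projection and $i\colon Z_r\to I_r$
 for the inclusion.
\end{definition}

\begin{lemma}\label{lem-gysin}
 We have $E^0Z_r=A_r$ and $i^*p_r^*=\rho_r$. For $r<m$ we have
 $E^1I_r\cong E^1I_{r+1}$, and there is an exact sequence
 \[ 0\to A_r\xrightarrow{\;i_*\;}E^0I_r\to E^0I_{r+1}\to0 \]
 such that $i^*i_*$ is multiplication by a unit multiple of $\ep_r$.
 In particular, $i^*$ is injective on the image of $i_*$.
\end{lemma}
\begin{proof}
 Moving the nonzero singular values linearly to $1$ gives an
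 equivariant deformation retraction of $M_r$ onto the partial
 isometries of rank $r$. These form the orbit of the block matrix
 $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, whose
 stabiliser is $U(r)\times U(d_0-r)\times U(d_1-r)$. Thus $Z_r$ is a
 classifying space for this group. Over it we have
 $V_0\cong W\oplus K_0$ and $V_1\cong W\oplus K_1$, where $W$, $K_0$
 and $K_1$ are the three universal bundles. Fact~(c) now gives
 $E^1Z_r=0$, $E^0Z_r=A_r$ and $i^*p_r^*=\rho_r$.

 A nearby matrix
 $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has rank
 $r$ if and only if $d=ca^{-1}b$. Hence $M_r$ is a closed invariant
 submanifold of $M_{\geq r}$, and its normal bundle induces
 $\Hom(K_0,K_1)$ on $Z_r$. A closed invariant submanifold for a smooth
 action of a compact Lie group has an invariant tubular
 neighbourhood~\cite[Theorem~VI.2.2]{Br}. Excision and the Thom
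 isomorphism therefore give the Gysin sequence
 \[ \cdots\to E^nZ_r\xrightarrow{\;i_*\;}E^nI_r\to E^nI_{r+1}
    \to E^{n+1}Z_r\to\cdots, \]
 with $i^*i_*$ equal to multiplication by $e(\Hom(K_0,K_1))$. This is
 a unit multiple of $\ep_r$ by Lemma~\ref{lem-euler}, so it is not a
 zero-divisor, by Proposition~\ref{prop-factor}. Thus $i_*$ is
 injective in even degrees, and its source vanishes in odd degrees.
 The remaining claims follow.
\end{proof}

\begin{theorem}\label{thm-universal}
 For $0\leq r\leq m$, the map $p_r^*\colon R\to E^0I_r$ is surjective
 with kernel $J_r$, and $E^1I_r=0$.
\end{theorem}
\begin{proof}
 The case $r=0$ holds because $I_0$ is a vector bundle over $B\Gamma$.
 Assume the theorem for some $r<m$. Lemma~\ref{lem-gysin} shows that
 $p_{r+1}^*$ is surjective and that $E^1I_{r+1}=0$.
 Theorem~\ref{thm-int}, applied to the tautological map over
 $I_{r+1}$, shows that $p_{r+1}^*$ kills $J_{r+1}$.

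 Conversely, suppose that $p_{r+1}^*a=0$. Then $p_r^*a$ lies in the
 image of $i_*$, so $\rho_r(a)\in\ep_rA_r$. By
 Proposition~\ref{prop-factor} there is an element $b\in J_{r+1}$ with
 $\rho_r(b)=\rho_r(a)$. The class $p_r^*(a-b)$ vanishes on $I_{r+1}$,
 so it lies in the image of $i_*$. It is also killed by $i^*$, so it
 is zero. By induction $a-b\in J_r\subseteq J_{r+1}$, and hence
 $a\in J_{r+1}$.
\end{proof}

This identifies the two rings. To identify the formal schemes we must
also compare topologies, and in doing so we recover the fact that
$\Sub_r(d_0,d_1)\to\Int_r(d_0,d_1)$ is dominant.

\begin{proposition}\label{prop-formal}
 The kernel of $\rho_r$ is $J_r$, and $p_r$ induces an isomorphism of
 formal schemes $I_r(d_0,d_1)_E\to\Int_r(d_0,d_1)$.
\end{proposition}
\begin{proof}
 The map $\rho_r=i^*p_r^*$ kills $J_r$. Suppose that $\rho_r(a)=0$,
 and let $r\leq\ell\leq m$. Over the power series ring on the roots,
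 in which $A_\ell$ embeds, the images of $f_0$ and $f_1$ have a common
 monic factor of degree $r$. The map from $R$ to that ring thus
 factors through $\rho_r$, and so $\rho_\ell(a)=0$. As $I_m=Z_m$, we
 get $p_m^*a=0$. By Lemma~\ref{lem-gysin}, a class on $I_\ell$ that
 vanishes on both $I_{\ell+1}$ and $Z_\ell$ is zero. Descending
 induction gives $p_r^*a=0$, so $a\in J_r$.

 Since $\rho_r$ preserves weight, it follows that
 $\rho_r^{-1}(F_n)=J_r+F_n$. Hence $p_r^*(F_n)=(i^*)^{-1}(F_n)$, which
 is open. The continuous bijection $R/J_r\to E^0I_r$ is therefore a
 homeomorphism.
\end{proof}

It remains to pass to the model $I'_r$. The truncation of singular
values used below is adapted from~\cite[Proposition~5.3]{St}.

\begin{proposition}
 The map $I'_r\to I_r$ that equips $(V_0,V_1)$ with the orthogonal
 projection $V_0\to V_1$ is a weak equivalence. Consequently
 $I'_r(d_0,d_1)_E\cong\Int_r(d_0,d_1)$.
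\end{proposition}
\begin{proof}
 For $r=0$ the map is a section of a vector bundle, so assume that
 $r\geq1$. Let $\sigma_r(\phi)$ be the $r$th largest singular value of
 $\phi\in M$, and put
 \[ C=\{\phi\in M\mid\|\phi\|\leq1,\ \sigma_r(\phi)=1\}
    \subseteq M_{\geq r}. \]
 Define an equivariant map $\gamma\colon E\Gamma\to M$ by
 $\gamma(j)=j_1^*j_0$. Then $\|\gamma(j)v\|\leq\|v\|$, with equality
 exactly when $j_0v$ lies in the image of $j_1$. Hence
 $I'_r=\gamma^{-1}(C)/\Gamma$, and our map is covered by the map of
 principal $\Gamma$-bundles
 $(1,\gamma)\colon\gamma^{-1}(C)\to E\Gamma\times M_{\geq r}$. By the
 long exact sequences of homotopy groups, it suffices to show that
 both maps $\gamma^{-1}(C)\to C\to M_{\geq r}$ are homotopy
 equivalences.

 For the second map, put $|\phi|=(\phi^*\phi)^{1/2}$ and consider
 $\phi\mapsto\phi\circ\max(\sigma_r(\phi),|\phi|)^{-1}$, where the
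 maximum is applied to each eigenvalue of $|\phi|$. This continuous
 map replaces a singular value $\sigma$ by $\min(1,\sigma/\sigma_r)$,
 so it retracts $M_{\geq r}$ onto $C$. The linear homotopy to the
 identity preserves rank.

 The first map has a section $\xi$, which sends $\phi$ to the pair of
 embeddings
 \[ v\mapsto\bigl(\phi v,(1-\phi^*\phi)^{1/2}v\bigr),\qquad
    w\mapsto(w,0) \]
 in $\C^{d_1}\oplus\C^{d_0}\subset\Ci$. Let $S$ be the shift of $\Ci$
 by $d_0+d_1$ places. Applying Gram--Schmidt to the injective maps
 $(1-t)+tS$ joins $S$ to the identity through isometric embeddings,
 and composition with these does not change $\gamma$. The pairs $Sj$
 and $\xi\gamma(j)$ take values in orthogonal subspaces and have the
 same image under $\gamma$. They are therefore joined within a fibre
 of $\gamma$ by the path
 \[ (\cos\theta)\,Sj+(\sin\theta)\,\xi\gamma(j),
    \qquad0\leq\theta\leq\pi/2. \]
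 Thus $\xi\gamma$ is homotopic to the identity of $\gamma^{-1}(C)$.
 The last assertion follows from Proposition~\ref{prop-formal}.
\end{proof}

\end{document}
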